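\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[text={440pt,620pt},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\xb{\mathbf{x}}
\newcommand\yb{\mathbf{y}}
\newcommand\zb{\mathbf{z}}
\newcommand\one{\mathbf{1}}
\newcommand\mm{\mathfrak{m}}
\DeclareMathOperator\Id{Id}

\begin{document}

\title{Finding binomials with gradients and pigeonholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jensen, Kahle and Katth\"an showed that one can decide whether an ideal
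of $\QQ[x_1,\dots,x_n]$ contains a binomial.  We give a short elementary
proof.  A Jacobian matrix at the point $(1,\dots,1)$ either lets us
remove a variable or shows that the ideal defines finitely many reduced
points of the torus.  In the second case the pigeonhole principle bounds
the exponents to be tried.  The proof needs neither tropical geometry
nor algorithms for number fields, and all computations take place
over~$\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This note contains an elementary proof of the following theorem
of Jensen, Kahle and Katth\"an \cite[Theorem~1]{JKK}.

\begin{thm}\label{t:main}
Whether $\langle f_1,\dots,f_s\rangle\subset\QQ[x_1,\dots,x_n]$ contains
a nonzero binomial can be decided from $f_1,\dots,f_s$ by a deterministic
algorithm.
\end{thm}

A binomial is a polynomial with at most two terms, and its coefficients
are arbitrary rational numbers.  Insisting on exactly two terms does not
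change the question, since a monomial can be multiplied by $1-x_1$.

Here is the plan of the proof.  Let $X$ be the subscheme of the torus
defined by the ideal.  A Laurent monomial $\xb^e$ is constant on $X$
exactly when $\xb^e-1$ vanishes on the scheme of ratios $X\cdot X^{-1}$
(Lemma~\ref{l:ratios}).  The gradient of $\xb^e-1$ at
$\one=(1,\dots,1)$ is the vector $e$ itself, so $e$ must lie in the row
space of the Jacobian matrix of $X\cdot X^{-1}$ at~$\one$.  If this space
is smaller than $\QQ^n$, we continue with fewer variables.  Otherwise
$X\cdot X^{-1}$ has no nonzero tangent vector at~$\one$.  It contains the
translate $Xp^{-1}$ for every $p\in X$, so $X$ has no nonzero tangent
vector anywhere and is finite and reduced
(Proposition~\ref{p:gradients}).  For such $X$, we round points of the
segment from $0$ to $e$ to the integer lattice and find that a long
exponent vector $e$ splits into two shorter ones
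(Proposition~\ref{p:pigeon}).  Section~\ref{s:algorithm} puts the steps
together.

\subsection*{Related work and sources of the ideas}
We know of two earlier proofs.  In \cite{JKK}, the linear span of a
tropical variety is computed and the Bieri--Groves theorem is used to
reach an Artinian ideal.  That case is referred to an algorithm for
multiplicative relations among commuting matrices over a number field
\cite{BBCIL}; see also \cite{Ge,LS}.  Kreuzer and Walsh \cite{KW} avoid
tropical geometry, and they go further by computing the ideal generated
by all binomials of an arbitrary polynomial ideal.  Their route leads
through zero-dimensional algebras and their separable parts to
multiplicative relations in finitely generated fields, which they find
using normalization, valuations, factorization into prime ideals and
fundamental units.  Below, Proposition~\ref{p:gradients} disposes of
positive dimension and of nilpotents in a single step, and
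Proposition~\ref{p:pigeon} replaces all of the number theory.  Both are
proved in full from textbook facts.  The corresponding question for
trinomials is undecidable~\cite{BHK}.

From \cite{JKK} we keep the passage to the Laurent ring, the contraction
to a sublattice containing all exponents of binomials, and the use of
multiplication matrices.  Derivatives at $\one$ already appear in
\cite[Example~2]{JKK}, where they restrict the exponents for one family
of ideals, and tangent spaces at general points are used in \cite{HMPS}
to test numerically whether a component is defined by binomials.
Translating a variety to the identity is a standard device in the theory
of algebraic groups; see \cite{DJK} for an algorithmic setting.
Proposition~\ref{p:pigeon} is a crude form of the bounds on
multiplicative relations due to van der Poorten and Loxton \cite{PL} and
Masser \cite{Masser}, and it shares their principle that a lattice point
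near the line through a relation gives a product of small height.  Our
proof of it counts algebraic integers as Kronecker did \cite{Kronecker}.
Cutting a loop out of a lattice path that follows a segment is familiar
from integer programming~\cite{EW}.

\section{Binomials and the ideal of ratios}

Let $T=\QQ[x_1^\pm,\dots,x_n^\pm]$, and write
$\xb^e=x_1^{e_1}\cdots x_n^{e_n}$ for $e\in\ZZ^n$.  Ideals are always
given by generators.  Through the presentation
$T=\QQ[x_0,\dots,x_n]/\langle x_0x_1\cdots x_n-1\rangle$, Gr\"obner bases
provide the following standard operations (see, for instance,
\cite{GP}).
\begin{itemize}
\item Normal forms decide membership in an ideal $J\subset T$.  When
$\dim_\QQ T/J$ is finite, they give a basis of $T/J$ and the matrices of
multiplication by the~$x_i$.
\item Elimination computes the preimage of an ideal under a homomorphism
of Laurent polynomial rings over~$\QQ$.
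\end{itemize}
Apart from these we use only linear algebra over $\QQ$ and $\ZZ$.

\begin{defn}
The \emph{exponent lattice} of a proper ideal $J\subset T$ is the
subgroup
\[
\Lambda(J)=\{e\in\ZZ^n : \xb^e-\lambda\in J
\text{ for some }\lambda\in\QQ^\times\}\subset\ZZ^n .
\]
\end{defn}

\begin{lemma}\label{l:laurent}
Let $I\subset\QQ[x_1,\dots,x_n]$ be an ideal and $J=IT$.  If $J=T$, then
$I$ contains a monomial.  If $J\ne T$, then $I$ contains a nonzero
binomial if and only if $\Lambda(J)\neq0$.
\end{lemma}

\begin{proof}
Every element of $J$ has a monomial multiple in~$I$.  This gives the
first claim and the ``if'' part of the second.  A proper ideal of $T$
contains no monomial.  So for $J\neq T$ a nonzero binomial in $I$ is a
scalar multiple of some $\xb^u-\lambda\xb^v$ with $u\ne v$ and
$\lambda\neq0$, and then $u-v\in\Lambda(J)$.
\end{proof}

From now on $J=\langle f_1,\dots,f_s\rangle\subset T$ is a proper ideal
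and $A=T/J$.

\begin{defn}
The \emph{ideal of ratios} $K$ of $J$ is the kernel of the homomorphism
\[
\rho\colon T\to A\otimes_\QQ A,\qquad \xb^e\mapsto \xb^e\otimes\xb^{-e}.
\]
\end{defn}

Call the variables of the second tensor factor $z_1,\dots,z_n$.  Then
$g\in K$ if and only if
\begin{equation}\label{eq:K}
g(x_1/z_1,\dots,x_n/z_n)\in
\langle f_1(\xb),\dots,f_s(\xb),f_1(\zb),\dots,f_s(\zb)\rangle
\subset\QQ[\xb^\pm,\zb^\pm].
\end{equation}
In particular, $K$ can be computed by elimination.  Passing to $K$
removes the unknown coefficient~$\lambda$.

\begin{lemma}\label{l:ratios}
A vector $e\in\ZZ^n$ lies in $\Lambda(J)$ if and only if $\xb^e-1\in K$.
\end{lemma}

\begin{proof}
Let $a\in A^\times$ be the class of $\xb^e$.  Then $\xb^e-1\in K$ means
that $a\otimes1=1\otimes a$.  This holds if $a\in\QQ$.  It fails if
$a\notin\QQ$, because then $1$ and $a$ are part of a $\QQ$-basis of~$A$.
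\end{proof}

\section{Reducing to finitely many reduced points via gradients}

Write $\nabla g=(\partial g/\partial x_1,\dots,\partial g/\partial x_n)$
and consider the vector space
\[
W=\{\nabla g(\one) : g\in K\}\subset\QQ^n .
\]
Substituting $\zb=\xb$ in \eqref{eq:K} shows that
$g(\one)\in J\cap\QQ=0$ for all $g\in K$.  The product rule then gives
$\nabla(hg)(\one)=h(\one)\nabla g(\one)$ for $h\in T$ and $g\in K$.
Hence $W$ is spanned by the gradients at $\one$ of any set of generators
of~$K$.

\begin{prop}\label{p:gradients}
The lattice $\Lambda(J)$ is contained in $W$.  If $W=\QQ^n$, then
$\ell=\dim_\QQ A$ is finite and $A\otimes_\QQ\CC\cong\CC^\ell$ as
$\CC$-algebras.
\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{l:ratios}, since
$\nabla(\xb^e-1)(\one)=e$.

Suppose that $W=\QQ^n$, and choose $g_1,\dots,g_n\in K$ such that
$\nabla g_i(\one)$ is the $i$-th unit vector.  Let $\mm$ be a maximal
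ideal of $R=T\otimes_\QQ\CC$ containing~$J$.  By the Nullstellensatz,
$\mm=\langle x_1-p_1,\dots,x_n-p_n\rangle$ for a common zero
$p\in(\CC^\times)^n$ of $f_1,\dots,f_s$.  Substituting $\zb=p$ in
\eqref{eq:K} shows that $g_i(x_1/p_1,\dots,x_n/p_n)\in JR$, and Taylor
expansion at $p$ gives
\[
g_i(x_1/p_1,\dots,x_n/p_n)\equiv (x_i-p_i)/p_i \pmod{\mm^2}.
\]
Thus $\mm=JR+\mm^2$.  In other words, every maximal ideal of the
Noetherian ring $A\otimes_\QQ\CC=R/JR$ equals its square.  By Nakayama's
lemma, all localizations of this ring at maximal ideals are fields.  It
is therefore reduced and Artinian, so it is the product of its finitely
many residue fields, each of which is~$\CC$.
\end{proof}

The next example is not needed for the proof.  Its three ideals are
taken from~\cite{JKK}.

\begin{example}
Let $k\geq1$ and
$J=\langle (x_1-x_3)^2,\ kx_1-x_2-(k-1)x_3\rangle$, which is neither
Artinian nor radical.  Here
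$A=\QQ[x_3^\pm,\varepsilon]/\langle\varepsilon^2\rangle$ with
$x_1=x_3(1+\varepsilon)$ and $x_2=x_3(1+\varepsilon)^k$.  One finds
$K=\langle (x_1-x_3)^3,\ x_1^k-x_2x_3^{k-1}\rangle$, so $W$ is the line
spanned by $(k,-1,1-k)$ and a problem in one variable remains.

On the other hand, the ideals $\langle x^2+x+1\rangle$ and
$\langle(x-1)(x-2)\rangle$ both have $W=\QQ$, but only the first contains
a nonzero binomial.  The next section tells such ideals apart.
\end{example}

\section{The case of finitely many reduced points}
\label{s:finite}

Assume that $A\otimes_\QQ\CC\cong\CC^\ell$.  Let $M_i$ be the matrix of
multiplication by $x_i$ in a $\QQ$-basis of~$A$.  The standard basis of
$\CC^\ell$ diagonalizes all the $M_i$, so the rational matrices
\[
U_i=M_i\otimes M_i^{-1}
\]
of size $d=\ell^2$ are simultaneously diagonalizable over $\CC$ as well.
The product $U^e=U_1^{e_1}\cdots U_n^{e_n}$ is the matrix of
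multiplication by $\rho(\xb^e)$ on $A\otimes_\QQ A$.  By
Lemma~\ref{l:ratios},
\begin{equation}\label{eq:relations}
\Lambda(J)=\{e\in\ZZ^n : U^e=\Id\}.
\end{equation}

For a vector, $\|\cdot\|$ denotes the maximum norm.  For a matrix it
denotes the associated operator norm, which is the largest sum of the
absolute values of the entries in a row.

\begin{prop}\label{p:pigeon}
Let $U_1,\dots,U_n\in\mathrm{GL}_d(\QQ)$ be simultaneously diagonalizable
over~$\CC$.  Choose integers $C\geq D\geq1$ such that every $DU_i$ is an
integer matrix with $\|DU_i\|\le C$, and put
\[
H=(1+C^n)^d,\qquad N=d!\,(2H+1)^d .
\]
Then the group $\Lambda=\{e\in\ZZ^n: U^e=\Id\}$ is generated by its
elements of norm at most~$N$.
\end{prop}

\begin{proof}
Let $e\in\Lambda$ have norm $m>N$.  By induction on the norm, it is
enough to write $e$ as a sum of two elements of $\Lambda$ of norm less
than~$m$.  Rounding up in each coordinate, set
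\[
a_k=\lceil ke/m\rceil\in\ZZ^n,\qquad P_k=D^nU^{a_k}
\qquad(k=0,1,\dots,N).
\]

We claim that the $P_k$ take at most $N$ different values.  Fix~$k$.  The
vector $r=ma_k-ke$ has entries in $\{0,\dots,m-1\}$.  Since the $U_i$
commute and $U^e=\Id$,
\[
P_k^{\,m}=D^{nm}U^{r}=\prod_{i=1}^n D^{m-r_i}(DU_i)^{r_i}.
\]
This is an integer matrix of norm at most $C^{nm}$, so its eigenvalues
are algebraic integers of absolute value at most $C^{nm}$.  The
eigenvalues of $P_k$ are $m$-th roots of these, and hence are algebraic
integers of absolute value at most~$C^n$.  The coefficients of the
characteristic polynomial of $P_k$ are therefore algebraic integers of
absolute value at most~$H$.  They are also rational, so they lie in
$\ZZ$.  This leaves at most $(2H+1)^d$ monic polynomials of degree~$d$.
Each of them is the characteristic polynomial of at most $d!$ matrices
that are diagonal in a fixed common eigenbasis of the~$U_i$.  The claim
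follows.

By the pigeonhole principle, $P_j=P_k$ for some $0\le j<k\le N$.  Then
$b=a_k-a_j$ and $e-b$ both lie in~$\Lambda$.  Put $t=k-j$, so that
$0<t<m$.  All rounding errors lie in $[0,1)$, whence $\|b-te/m\|<1$.  As
$b$ and $e-b$ are integer vectors and $\|e\|=m$, it follows that
\[
\|b\|\le t<m \qquad\text{and}\qquad \|e-b\|\le m-t<m. \qedhere
\]
\end{proof}

\section{Algorithm}
\label{s:algorithm}

The two propositions combine into a recursion on the number of variables.

\begin{alg}\label{a:lattice}$ $\\
\textbf{Input:} Generators of a proper ideal
$J\subset\QQ[x_1^\pm,\dots,x_n^\pm]$.\\
\textbf{Output:} A finite generating set of the group $\Lambda(J)$.
\begin{enumerate}
\item If $n=0$, return the empty set.
\item Compute generators of $K$ from \eqref{eq:K}, and the span $W$ of
their gradients at~$\one$.
\item\label{i:recurse} If $q=\dim W<n$, compute a matrix
$B\in\ZZ^{n\times q}$ whose columns form a basis of $W\cap\ZZ^n$.
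Compute the preimage $J'\subset\QQ[y_1^\pm,\dots,y_q^\pm]$ of $J$ under
$\yb^c\mapsto\xb^{Bc}$.  Run the algorithm on $J'$ and return the image
of its output under~$B$.
\item\label{i:search} If $W=\QQ^n$, compute the matrices $U_i$ of
Section~\ref{s:finite} and the number $N$ of Proposition~\ref{p:pigeon}.
Return all $e\in\ZZ^n$ with $\|e\|\le N$ and $U^e=\Id$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We show by induction on $n$ that Algorithm~\ref{a:lattice} terminates
with a correct output.  This is clear for $n=0$.  In
step~\eqref{i:recurse}, $J'$ is a proper ideal in fewer variables, and
$\yb^c-\lambda\in J'$ if and only if $\xb^{Bc}-\lambda\in J$.  By
Proposition~\ref{p:gradients}, every element of $\Lambda(J)$ has the form
$Bc$ with $c\in\ZZ^q$.  Thus $\Lambda(J)=B\Lambda(J')$.  In
step~\eqref{i:search}, Proposition~\ref{p:gradients} shows that the
assumption of Section~\ref{s:finite} holds, and the output generates
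$\Lambda(J)$ by \eqref{eq:relations} and Proposition~\ref{p:pigeon}.

Now let $I\subset\QQ[x_1,\dots,x_n]$ be given and put $J=IT$.  If
$1\in J$, answer yes.  Otherwise run Algorithm~\ref{a:lattice} and answer
yes exactly when its output contains a nonzero vector.  The answer is
correct by Lemma~\ref{l:laurent}.
\end{proof}

\begin{remark}
Like the algorithm of \cite{JKK}, this one finds generators of the ideal
generated by all binomials in~$J$.  For each $e$ in the output, a normal
form computation gives the scalar $\lambda_e$ with
$\xb^e-\lambda_e\in J$.  Modulo these finitely many binomials, every
$\xb^u$ with $u\in\Lambda(J)$ is congruent to a scalar, necessarily the
same one as modulo~$J$.  So the ideal they generate contains every
binomial of~$J$.
\end{remark}

\begin{remark}
The bound $N$ was chosen for the brevity of its proof, and we make no
claim of efficiency.  An implementation could replace the search in
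step~\eqref{i:search} by the polynomial-time methods of \cite{BBCIL}
or~\cite{LS}.
\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BBCIL}
L.~Babai, R.~Beals, J.-Y.~Cai, G.~Ivanyos and E.~M.~Luks,
\emph{Multiplicative equations over commuting matrices},
Proc. 7th ACM--SIAM Symposium on Discrete Algorithms (1996), 498--507.

\bibitem{BHK}
T.~Boege, A.~Hofer and T.~Kahle,
\emph{Trinomial containment in polynomial ideals is undecidable},
arXiv:2608.31162 (2026).

\bibitem{DJK}
H.~Derksen, E.~Jeandel and P.~Koiran,
\emph{Quantum automata and algebraic groups},
J. Symbolic Comput. \textbf{39} (2005), 357--371.

\bibitem{EW}
F.~Eisenbrand and R.~Weismantel,
\emph{Proximity results and faster algorithms for integer programming
using the Steinitz lemma},
ACM Trans. Algorithms \textbf{16} (2020), Article~5.

\bibitem{Ge}
G.~Ge,
\emph{Algorithms related to multiplicative representations of algebraic
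numbers},
Ph.D. thesis, University of California, Berkeley, 1993.

\bibitem{GP}
G.-M.~Greuel and G.~Pfister,
\emph{A Singular Introduction to Commutative Algebra},
2nd ed., Springer, 2008.

\bibitem{HMPS}
J.~D.~Hauenstein, L.~Matusevich, C.~Peterson and S.~N.~Sherman,
\emph{Binomiality testing and computing sparse polynomials via witness
sets},
Vietnam J. Math. \textbf{50} (2022), 653--678.

\bibitem{JKK}
A.~Jensen, T.~Kahle and L.~Katth\"an,
\emph{Finding binomials in polynomial ideals},
Res. Math. Sci. \textbf{4} (2017), Article~16; arXiv:1607.02135.

\bibitem{KW}
M.~Kreuzer and F.~Walsh,
\emph{Computing the binomial part of a polynomial ideal},
J. Symbolic Comput. \textbf{124} (2024); arXiv:2307.09394.

\bibitem{Kronecker}
L.~Kronecker,
\emph{Zwei S\"atze \"uber Gleichungen mit ganzzahligen Coefficienten},
J. Reine Angew. Math. \textbf{53} (1857), 173--175.

\bibitem{LS}
H.~W.~Lenstra, Jr. and A.~Silverberg,
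\emph{Algorithms for commutative algebras over the rational numbers},
Found. Comput. Math. \textbf{18} (2018), 159--180; arXiv:1509.08843.

\bibitem{Masser}
D.~W.~Masser,
\emph{Linear relations on algebraic groups},
New Advances in Transcendence Theory (A.~Baker, ed.),
Cambridge University Press, 1988, 248--262.

\bibitem{PL}
A.~J.~van der Poorten and J.~H.~Loxton,
\emph{Multiplicative relations in number fields},
Bull. Austral. Math. Soc. \textbf{16} (1977), 83--98.

\end{thebibliography}

\end{document}
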